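\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{booktabs}
\usepackage[sort&compress, square, numbers]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rFPA}{\mathbf{rFPA}}
\newcommand{\LW}{\textsc{LW}}
\newcommand{\OPT}{\textsc{Opt}}
\newcommand{\Spend}{\textsc{Spend}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title{Efficiency of the randomized first price auction under auto-bidding:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An auto-bidder maximizes an advertiser's value subject to a bound on spend per unit of value. For two such bidders, Liaw, Mehta and Perlroth showed that a randomized first price auction has a price of anarchy of at most $1.8$, and that the same guarantee holds for all undominated bids. Their proof sorts the queries into classes, forms a linear program over measures, passes to its dual, and checks the resulting inequality with a plot.

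We give a short, self-contained proof of the full theorem. On every query, the value that an advertiser fails to win is at most $4/5$ of the money spent on that query. This follows from one derivative, the bound $e^z \geq 1+z$, and the AM--GM inequality. Summing over the queries gives the theorem.
\end{abstract}

\section{Introduction}

In auto-bidding, an advertiser states a target return on spend (ROS), and an agent bids for it in many separate auctions. The constraint applies only to the totals, so an agent can use its surplus from one query to outbid a more deserving advertiser on another. The resulting loss of welfare is measured by the price of anarchy (PoA). Both the second price auction \cite{ABM19} and the first price auction \cite{LMP22} have a PoA of $2$, already with two bidders.

Randomization does better. \citet{Mehta22} found a truthful randomized auction with a PoA of about $1.9$ for two bidders. \citet{LMP22} then reached $1.8$ with the randomized first price auction (rFPA), which holds a lottery when the two bids are close and charges the winner its bid. The bound of $2$ for the ordinary first price auction takes only a few lines: the spend on a query covers the value lost there, and the total spend is at most the welfare. This note shows that the bound of $1.8$ has a proof of the same kind.

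\subsection{Our results}

We reprove the main positive result of \citet[Theorems 5.3 and 5.4]{LMP22}, with the same auction, the same constant, and the same weak hypothesis of undominated bids (Theorems~\ref{thm:main} and~\ref{thm:poa}). The proof has a single lemma and relies on no earlier result. The lower bounds in \cite{LMP22} are separate results and are not treated here.

The simplification comes from writing everything in terms of the probability that an advertiser wins. One marginal cost then describes both a query that is shared and a query that is lost outright. Comparing spend with \emph{lost} value removes the need for a linear program. Finally, the comparison reduces to minimizing a function of the form $a/q + bq$, so it needs no numerical work. Table~\ref{table:compare} sets the two proofs side by side.

\begin{table}[ht]
\caption{The previous proof and the new one.}
\label{table:compare}
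\centering
\begin{tabular}{lll}
\toprule
\textbf{Step} & \textbf{Proof in \cite{LMP22}} & \textbf{This note} \\
\midrule
Incentives & two deviation lemmas & one marginal cost, Eq.~\eqref{eq:value} \\
One query & transcendental function, checked by a plot & $e^z \geq 1+z$ and AM--GM \\
All queries & three cases, a linear program, and its dual & one sum \\
\bottomrule
\end{tabular}
\end{table}

Two supplements, which the main proof does not use, are proved in the appendices. The same lemma gives the known extension to budgets in one paragraph (Theorem~\ref{thm:budget}). Also, little is lost by the simple estimates: for undominated bids, $1.8$ cannot be replaced by $1.76$ (Claim~\ref{claim:lb}).

\subsection{Related work}

The closest work is \cite{LMP22}, to which the auction, the notion of undominated bids, and the theorem are due. So is the idea of comparing marginal value with marginal cost. Our Eq.~\eqref{eq:value}, which we derive from scratch, merges their Lemmas 5.5 and 5.6. In their language, Lemma~\ref{lemma:loss} verifies the dual weights $(\gamma,\eta) = (5/9, 4/9)$. Our contribution is the direct route to this inequality and its verification in closed form. \citet{LMZ23} adapted the method of \cite{LMP22} to advertisers who also have budgets. We do not know of an earlier proof for rFPA that avoids this method.

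A second line of work supplies the accounting. Bounding the welfare once by value and once by spend goes back to \citet{ABM19} and \citet{Mehta22}. Proving an inequality for a single auction and then summing it is the pattern of smoothness arguments \cite{ST13}; see \cite{DMMZZ24,CKKLST25} for such analyses of the deterministic first price auction with auto-bidders. The survey \cite{Survey24} covers the wider literature.

\section{Preliminaries}

\noindent\textbf{Auction basics.}
There are two advertisers and a finite set $Q$ of single-slot queries, each sold in its own auction. Advertiser $i$ has value $v_{i,j} \geq 0$ for query $j$, bids $b_{i,j} \geq 0$, and wins with probability $\pi_{i,j}$. A winner pays its bid, so the expected spend on query $j$ is
\[
    \Spend(j) = \pi_{1,j} b_{1,j} + \pi_{2,j} b_{2,j}.
\]

\noindent\textbf{Auto-bidding basics.}
Advertiser $i$ maximizes its value $\sum_j \pi_{i,j} v_{i,j}$ subject to the ROS constraint
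\begin{equation}
    \label{eq:ros}
    \sum_{j \in Q} \pi_{i,j} b_{i,j} \leq \sum_{j \in Q} \pi_{i,j} v_{i,j}.
\end{equation}
As usual, each advertiser's target has been absorbed into its values, which loses no generality. The bids form an \emph{equilibrium} if both advertisers satisfy Eq.~\eqref{eq:ros} and neither can gain value by changing its own bids while still satisfying it.

\begin{definition}[Liquid welfare \cite{DPL14} and PoA]
The liquid welfare of an allocation is $\LW = \sum_{i,j} \pi_{i,j} v_{i,j}$, and its maximum over all allocations is $\OPT = \sum_j \max_i v_{i,j}$. The PoA of an auction is the supremum of $\OPT/\LW$ over all instances and their equilibria.
\end{definition}

\section{Randomized FPA}

We begin with two definitions from \cite{LMP22}.

\begin{definition}[$\rFPA(\alpha)$]
Let $\alpha > 1$. If the ratio of the two bids lies in $[1/\alpha, \alpha]$, an advertiser who bids $b$ against $c$ wins with probability $\frac12\left(1 + \log_\alpha(b/c)\right)$. Otherwise the larger bid wins. A tie between two zero bids may be broken in any way. The winner pays its bid.
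\end{definition}

\begin{definition}[Undominated bids]
The bids are \emph{undominated} if both advertisers satisfy their ROS constraints and neither can gain value by changing its bid on a \emph{single} query while still satisfying its constraint.
\end{definition}

\begin{theorem}[{\cite[Theorem 5.3]{LMP22}}]
\label{thm:main}
With two advertisers, all undominated bids in $\rFPA(1.4)$ satisfy $\OPT \leq 1.8 \cdot \LW$.
\end{theorem}

Equilibrium bids are undominated, so the bound on the PoA follows at once.

\begin{theorem}[{\cite[Theorem 5.4]{LMP22}}]
\label{thm:poa}
With two advertisers, $\rFPA(1.4)$ has a PoA of at most $1.8$.
\end{theorem}

\noindent\textbf{High-level proof overview.}
An advertiser can always afford a change that adds more to its value than to its spend. Hence, unless it already wins a query with certainty, its value there is at most its marginal cost of winning more often. The next lemma compares this marginal cost with the spend on the query.

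\begin{lemma}
\label{lemma:loss}
If the bids in $\rFPA(1.4)$ are undominated, then for every advertiser $i$ and query $j$,
\[
    (1 - \pi_{i,j})\, v_{i,j} \leq \tfrac45 \, \Spend(j).
\]
\end{lemma}

\begin{proof}
Write $v = v_{i,j}$, $p = \pi_{i,j}$ and $q = 1-p$, and let $c$ be the other advertiser's bid on $j$. We may assume $qv > 0$. Then $c > 0$, since otherwise any bid in $(0, qv]$ would win outright, adding $qv$ to $i$'s value and at most $qv$ to its spend.

Let $L = 2 \ln 1.4$. Scaling all values and bids by a common factor changes neither the hypothesis nor the conclusion, so we may assume $c = e^{L(1/2 - p)}$. For $x \in [0,1]$, the bid $e^{L(x-p)} = 1.4^{2x-1} c$ then wins with probability $x$, at expected cost
\[
    C(x) = x\, e^{L(x-p)}.
\]
Advertiser $i$ currently pays $C(p) = p$, because either it bids $1$ or $p = 0$. If $v > C'(p)$, then moving to an $x$ slightly above $p$ would add more to its value than to its spend, and the bids would not be undominated. Therefore
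\begin{equation}
    \label{eq:value}
    v \leq C'(p) = 1 + Lp = 1 + L(1-q).
\end{equation}
On the other hand, $e^z \geq 1+z$ gives $c \geq 1 + L(q - \frac12)$, so
\begin{equation}
    \label{eq:spend}
    \frac{\Spend(j)}{q} = \frac{p}{q} + c \geq \frac1q + L\left(q - \tfrac12\right).
\end{equation}
Combining Eq.~\eqref{eq:value} and Eq.~\eqref{eq:spend} and applying AM--GM,
\[
    \frac{4\,\Spend(j)}{q} - 5v
    ~\geq~ \frac4q + 9Lq - 5 - 7L
    ~\geq~ 12\sqrt{L} - 5 - 7L
    ~=~ \bigl(1 - \sqrt{L}\bigr)\bigl(7\sqrt{L} - 5\bigr).
\]
The product is non-negative when $\frac{25}{49} \leq L \leq 1$. This holds because $1 - \frac1y \leq \ln y \leq y - 1$ at $y = 1.4$ gives $\frac47 \leq L \leq \frac45$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each query $j$, let $v_j^*$ be the higher of the two values and let $\pi_j^*$ be the winning probability of an advertiser with that value. By Lemma~\ref{lemma:loss} and then the ROS constraints,
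\[
    \OPT
    ~=~ \sum_{j \in Q} \pi_j^* v_j^* + \sum_{j \in Q} (1 - \pi_j^*)\, v_j^*
    ~\leq~ \LW + \frac45 \sum_{j \in Q} \Spend(j)
    ~\leq~ \frac95 \, \LW. \qedhere
\]
\end{proof}

\begin{remark}
The proof uses only that $L = 2\ln\alpha$ lies in $[\frac{25}{49}, 1]$. Thus the bound of $1.8$ holds for every $\alpha \in [e^{25/98}, \sqrt{e}\,]$, an interval that contains $[1.3, 1.6]$.
\end{remark}

\noindent\textbf{Extension to budgets.}
Suppose that advertiser $i$ must also keep its expected spend at most $B_i$. Bids and deviations are now required to respect both constraints. The liquid welfare becomes $\LW = \sum_i \min\{B_i, \sum_j \pi_{i,j} v_{i,j}\}$, and $\OPT$ is its maximum over all randomized allocations. In Appendix~\ref{app:budget} we recover the following result of \citet{LMZ23}.

\begin{theorem}[{\cite[Theorem 4.3]{LMZ23}}]
\label{thm:budget}
With two advertisers who have ROS and budget constraints, all undominated bids in $\rFPA(1.4)$ satisfy $\OPT \leq 1.8 \cdot \LW$.
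\end{theorem}

\noindent\textbf{Comparison with a lower bound.}
No analysis of undominated bids in this auction can give a much better constant, even without budgets. Appendix~\ref{app:lb} proves the following.

\begin{claim}
\label{claim:lb}
There is an instance with two advertisers and undominated bids in $\rFPA(1.4)$ for which $\OPT > 1.76 \cdot \LW$.
\end{claim}

The bids in this instance are not an equilibrium, so the claim does not bound the PoA from below.

\appendix

\section{Proof of Theorem~\ref{thm:budget}}
\label{app:budget}

\begin{proof}
Let $x_{i,j}$ be an optimal allocation, and put $V_i = \sum_j \pi_{i,j} v_{i,j}$ and $V_i^* = \sum_j x_{i,j} v_{i,j}$. We claim that
\begin{equation}
    \label{eq:budget}
    \min\{B_i, V_i^*\} \leq \min\{B_i, V_i\} + \frac45 \sum_{j \in Q} x_{i,j}\, \Spend(j).
\end{equation}
As in \cite{LMZ23}, we ask whether $V_i$ reaches the budget. If $V_i \geq B_i$, then Eq.~\eqref{eq:budget} is immediate. If $V_i < B_i$, then the ROS constraint keeps $i$'s spend strictly below $B_i$. The deviations in the proof of Lemma~\ref{lemma:loss} can be chosen to raise the spend by arbitrarily little, so that proof applies to $i$ and gives $v_{i,j} \leq \pi_{i,j} v_{i,j} + \frac45 \Spend(j)$. Multiplying by $x_{i,j} \leq 1$ and summing over $j$ proves Eq.~\eqref{eq:budget}. Now sum over $i$. Since $\sum_i x_{i,j} \leq 1$ and advertiser $i$ spends at most $\min\{B_i, V_i\}$, we get $\OPT \leq \LW + \frac45 \sum_j \Spend(j) \leq \frac95 \LW$.
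\end{proof}

\section{Proof of Claim~\ref{claim:lb}}
\label{app:lb}

\begin{proof}
Let $L = 2\ln 1.4$, $v = 1 + L/4$ and $c = \sqrt{1.4} < 1.2$. Choose $\eps > 0$ so that $W = \frac14 + \frac34 c + \eps$ is at most $1.15$. For each advertiser $i$, create two queries for which the other advertiser has value $0$.
\begin{enumerate}
    \item On the first, $i$ has value $v$ and bids $1$, and the other advertiser bids $c$. Thus $i$ wins with probability $1/4$.
    \item On the second, $i$ has value $W - v/4 > 0$ and bids $\eps$, and the other advertiser bids $0$.
\end{enumerate}
Over the four queries, each advertiser spends exactly $W$ and receives value exactly $W$. It can gain value only on its own first query. Winning that query with probability $x > 1/4$ costs at least $C(x) = x e^{L(x - 1/4)}$. As $C$ is strictly convex on $[0,1]$ and $C'(1/4) = v$, the extra spend exceeds the extra value, which violates the ROS constraint. Hence the bids are undominated.

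Finally, $e^2 < 7.5 < 1.96^3$ gives $L > 2/3$, and so $v > 7/6$. Since $\LW = 2W$ and $\OPT = 2W + \frac32 v$,
\[
    \frac{\OPT}{\LW} = 1 + \frac{3v}{4W} > 1 + \frac{3.5}{4.6} > 1.76. \qedhere
\]
\end{proof}

\end{document}
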